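# Implementation with News Utility: Which Rules, and How Many Periods?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study agents who are loss averse over news and a designer who may use any finite timeline of signals and decisions. Types may be multidimensional, loss aversion may be private, and money need not be available.

Only two kinds of incentive constraints survive. An agent cannot be deterred from imitating a type with the same continuation preferences, or from obtaining an outcome that she would never trade away. On finite type spaces these constraints characterize the rules that are exactly implementable in ex post equilibrium. With bounded transfers and room for a rebate, only the first kind remains, even with a continuum of types.

For finitely many outcomes and one dimension of news, we characterize implementability on arbitrary type spaces and determine the length of the shortest timeline up to constants. It is logarithmic in the largest factor by which a lie can reduce an agent's shortfall from her best outcome. Finally, every rule that depends only on continuation preferences can be implemented with an error exponentially small in the number of periods, and no faster rate is possible in general.

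## 1 Introduction

A mechanism determines what its participants receive and also when they find out. In classical theory the second choice is immaterial. It matters for agents who feel changes in their beliefs as gains and losses, as in Kőszegi and Rabin (2009). Duraj (2018) brings such agents into mechanism design and compares three timelines, which differ in the delays between participation, play and realization. In each of them incentive compatibility is a monotonicity condition, and there is a version of the classical envelope formula.

Once the timeline is an instrument, the designer has no reason to stop at three stages. This raises two basic questions. Which rules can she implement with some timeline? And how long must that timeline be? We answer both, for general outcome spaces and general private information about preferences.

Our first result (Theorem 1) identifies the incentive constraints that no timeline can relax. There are two kinds. One concerns *twins*, types whose preferences coincide once the mechanism is under way. The other concerns lies that give the liar an outcome with which she is *content*, in the sense that no other outcome would tempt her. On finite type spaces, all other constraints can be ignored. The same holds on arbitrary type spaces if the temptations left by profitable lies are bounded away from zero.

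Implementation is exact, and truthful agents learn the outcome at once and never receive further news. It follows, for instance, that plurality voting can be implemented on the full domain of rankings, while the Borda rule cannot.

Our second result (Theorem 2) concerns the optimal timeline. Suppose there are finitely many outcomes and news has one dimension. Measure an agent's loss by her shortfall from her best outcome, and let $\rho(f)$ be the largest factor by which a lie can reduce this shortfall under the rule $f$. Classical incentive compatibility says that $\rho(f)=1$. With news utility, $f$ is implementable if and only if it respects the constraints between twins and $\rho(f)<\infty$. If loss aversion is of order $\Lambda$, the shortest implementing timeline has length of order
$$\frac{\log\rho(f)}{\Lambda},$$
up to an additive term that does not depend on $f$. Our third result (Theorem 3) gives the corresponding exponential rate for approximate implementation.

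The construction starts from a simple observation. Suppose an agent claims to prefer $a$ to $b$. The designer assigns her $a$, and then reveals slowly whether she will be allowed to swap it for $b$. If the claim was true, she will keep $a$ either way, and the signals mean nothing to her. If it was false, she knows that she would swap. Every signal is then good or bad news, and loss aversion makes the sequence costly.

Two further ideas lead from this observation to the theorems. First, we build menus on which any two types that are not twins make choices that are far apart, however close the types are. This is why a bounded timeline suffices for a continuum of types. Second, we let a liar escape her suspense through an exit, and put her in suspense about which exit she will be offered. Repeating this step makes her loss grow geometrically, which is as fast as it can grow.

The next two subsections describe the preferences and related work. Section 2 treats the screening of one agent. Section 3 contains the theorems and their applications, and Section 4 concludes. Proofs are in the appendices.

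### 1.1 Preferences

**Intrinsic utility.** There is a set $X$ of outcomes. Lotteries have finite support, and we identify an outcome with its point mass. Functions on $X$ are extended linearly to lotteries and their differences. A type $\theta$ has finitely many hedonic dimensions $j$, each with a bounded utility $u^j:X\to\mathbb R$. Her intrinsic utility is $u=\sum_j u^j$. We drop the subscript $\theta$ when the type is clear.

**News utility.** When her belief about the outcome moves from $H$ to $F$, she experiences
$$N(F|H)=\sum_j\mu^j\int_0^1\xi^j\big(c^j_F(p)-c^j_H(p)\big)\,dp .$$
Here $c_F^j(p)$ is the $p$-quantile of $u^j$ under $F$, and $\xi^j(y)$ equals $y$ for $y\ge0$ and $\lambda^jy$ for $y<0$. The parameters $\mu^j>0$ and $\lambda^j>1$ are part of the type. Put $\Lambda^j=\mu^j(\lambda^j-1)$.

We have $\xi^j(y)=\frac{1+\lambda^j}{2}y-\frac{\lambda^j-1}{2}|y|$, and the $L^1$ distance between quantile functions equals that between distribution functions. Hence
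$$N(F|H)=\phi(F-H)-\|F-H\|,\tag{1}$$
where
$$\phi=\sum_j\frac{\mu^j(1+\lambda^j)}{2}\,u^j,\qquad \|\nu\|=\sum_j\frac{\Lambda^j}{2}\int_{\mathbb R}\big|\nu(u^j>z)\big|\,dz .$$
The function $\|\cdot\|$ is a seminorm on differences of lotteries, which we call the type's *distance*. For an outcome $x$,
$$\|F-x\|=\sum_yF(y)\,\|y-x\|.\tag{2}$$

**Decision procedure of a single agent.** A 0-period *game* is an outcome. A $k$-period game consists of finitely many events $h$, with probabilities $p_h>0$, and for each event a nonempty menu of games with at most $k-1$ periods. The agent sees the event and then chooses from the menu. There is no discounting.

A *plan* selects, for each $h$, a game from the menu and a plan for that game. Its distribution $F$ and its *cost* $C$ are defined recursively. For an outcome, $F$ is that outcome and $C=0$. Otherwise
$$F=\sum_hp_hF_h,\qquad C=\sum_hp_h\big(C_h+\|F_h-F\|\big).\tag{3}$$
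Beliefs are a martingale, so by (1) the expected total news utility of the plan is $-C$.

The agent is sophisticated and cannot commit. Having inherited the belief $F$, she evaluates a continuation $(F',C')$ by
$$u(F')-C'+\kappa N(F'|F).$$
The parameter $\kappa\in\{0,1\}$ covers the two conventions in the literature.

- With $\kappa=0$, a delay separates each signal from the next decision, and the agent's own choices generate no news. This is the convention of Duraj (2018).
- With $\kappa=1$, a departure from the inherited plan is itself news. This is the convention of Kőszegi and Rabin (2009), with equal weight on news in all periods.

Put $w=u+\kappa\phi$, and call $U=w(F)-C$ the *worth* of a plan. Up to a constant, the agent's objective is
$$U'-\kappa\|F'-F\|.\tag{4}$$
A plan is *consistent* if, after every $h$, its continuation is consistent and maximizes (4) among all consistent plans of all games in the menu. All our results hold for both values of $\kappa$ unless stated otherwise.

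The mechanism is announced in period 0, when the agent expects a default outcome $x_0$. If period 0 ends with her holding the plan $(F,C)$, then by (1) and (2) her *period-0 utility* is
$$u(F)+N(F|x_0)-C=v(F)-C,\qquad\text{where } v(y)=u(y)+N(y|x_0).$$
Duraj's timeline A has no further periods. His timeline B has one draw, and his timeline C has a choice followed by a draw.

### 1.2 Related Literature

We take the preferences from Kőszegi and Rabin (2009), who also show that piecemeal news is costly. The question of timeline design comes from Duraj (2018). Unlike him, we allow any number of stages and let the designer randomize. Duraj and He (2024) study the pacing of news with diminishing sensitivity. Heidhues and Kőszegi (2014) and Balzer, Rosato and von Wangenheim (2022) show how particular selling formats profit from reference dependence. Gershkov, Moldovanu, Strack and Zhang (2022) derive optimal static auctions without expected utility.

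Three recent papers are closest to ours.

- Ahn, Zhang and Zhang (2026) study the sale of one object to a buyer with constant risk aversion or related preferences. By resolving risk gradually, insuring truthful types and exposing liars, the seller approximately implements any allocation rule and extracts almost all surplus. They also show that, at a fixed depth, this power vanishes as the buyer approaches risk neutrality.
- Zhang and Zhang (2026) trace robust approximate extraction to first-order risk aversion. They also give an example of full extraction with news utility and narrow bracketing.
- Rivera Mora and Strack (2025) treat general environments, including ones without transfers, for sophisticated agents who reduce compound lotteries. They show that a suitable failure of quasi-concavity lets the designer obtain private information without paying rents. Our agents do not reduce compound lotteries.

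The insight that dynamic mechanisms can remove the rents of such agents is therefore not ours. Our contribution is the exact boundary of implementability under news utility, the treatment of arbitrary type spaces in boundedly many periods, and matching bounds on the length of the timeline. We know of no earlier characterization or matching bounds of this kind.

We also borrow some older ideas. Off-path options that turn an agent's later self against her earlier self appear in Yu (2017) for present bias. They resemble the challenge stages of Moore and Repullo (1988). Testing preferences on an event of small probability goes back at least to Abreu and Matsushima (1992). The $\sqrt k$ growth of the variation of a bounded martingale is studied by Mertens and Zamir (1977). Our $\rho(f)$ is a version, for shortfalls, of the incentive ratio of Chen, Deng, Zhang and Zhang (2012).

## 2 Screening a single agent

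### 2.1 Set Up

The agent's type lies in an arbitrary set $\Theta$. Every type has some nonconstant $u^j$, and we scale her utilities so that $\sup_{x,y}\|x-y\|=1$. Any two lotteries are then at distance at most 1.

Two types are *twins*, written $\theta\sim t$, if they have the same $w$ and the same $\|\cdot\|$ on differences of lotteries. When $\kappa=1$, twins also have the same $v$ up to a constant. When $\kappa=0$, they may differ in the surprise that they feel in period 0.

**Assumption (S).** There are numbers $\ell,\beta>0$ and a finite set $X_0\subseteq X$ with the following properties.

1. $\Lambda^j\ge\ell\,(1+\lambda^j\mu^j)$ for every type and dimension.
2. Every type has two outcomes in $X_0$ at distance at least $\beta$.
3. If the pairs $(w,\|\cdot\|)$ of two types agree up to a common positive factor on differences of lotteries over $X_0$, then the types are twins.

The first condition bounds loss aversion away from zero. The other two hold automatically when $X$ is finite, with $X_0=X$ and $\beta=1$. We maintain (S) throughout. **Constants in $O(\cdot)$ depend only on $|X_0|$ and $\beta$.**

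Put $R=2/\ell>2$. In each dimension, both $w$ and $v$ have slope at most $1+\lambda^j\mu^j$ in $u^j$. Therefore
$$|w(\nu)|\le R\|\nu\|,\qquad |v(\nu)|\le R\|\nu\|.\tag{5}$$
We add constants so that $\inf w=\inf v=0$. Both functions then take values in $[0,R]$.

The *temptation* of type $\theta$ at the outcome $x$ is
$$\tau_\theta(x)=\sup_{y\in X}\big[u(y)-u(x)+\kappa N(y|x)\big]=\sup_{y\in X}\big[w(y)-w(x)-\kappa\|y-x\|\big]\ \ge0 .$$
She is *content* with $x$ if $\tau_\theta(x)=0$. When $\kappa=0$, or when she has one hedonic dimension, this says that $x$ maximizes $u$.

Our sharpest results concern the following case.

**Assumption (S1).** $X=X_0$ is finite and $\beta=1$. Every type has one hedonic dimension, and $\Lambda\le\bar\Lambda$ for a constant $\bar\Lambda$.

Under (S1), the *shortfall* of a lottery $F$ is
$$s_\theta(F)=\frac{\max u-u(F)}{\max u-\min u}.$$
It equals $\|b-F\|$ for any best outcome $b$.

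### 2.2 Limits on screening

A *subgame* of a game is the game itself or a subgame of an element of one of its menus.

**Proposition 1.**

1. *Twins have the same consistent plans, with the same costs.*
2. *If $\theta$ is content with $x$, every plan that yields $x$ for sure is consistent for $\theta$.*
3. *Assume (S1). Suppose that $\theta$ has a consistent plan in every subgame of a $K$-period game, and that some plan for the game has distribution $H$. Then every consistent plan of $\theta$ satisfies*
$$\max w-U\le(1+\Lambda)^K\big(\max w-w(H)\big).$$

Part 2 shows where time inconsistency stops helping the designer. A liar can be punished only if some later self is willing to leave the path of the type she imitates, and a content self has no reason to leave. Part 3 is the quantitative version: each period can multiply a liar's loss by at most $1+\Lambda$.

### 2.3 Audits

Call a game *determinate* if, for every type, each subgame has a consistent plan, and all its consistent plans have the same worth and distributions at distance zero from each other. In such a game a type's cost and period-0 utility do not depend on how she breaks ties.

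The next result constructs games, which we call *audits*, that check a claim to be of type $t$.

**Proposition 2.** *Fix an outcome $x$, a type $t$ and a number $M\ge R$. There are determinate games, depending on $t$ only through its twin class, with the following properties.*

1. *(Approximate audit.) For $\varepsilon\in(0,1]$, there is a game with $O(M^2+R\log(1/\varepsilon))$ periods in which twins of $t$ get $x$ with probability at least $1-\varepsilon$, at cost at most $\varepsilon$. Every other type has cost at least $M$.*
2. *(Exact audit.) For $\gamma\in(0,1]$, there is a game with $O(M^2+R\log(1/\gamma))$ periods in which twins of $t$, and all types with $\tau_\theta(x)<\gamma$, get $x$ for sure. Every other type has cost at least $M$.*
3. *(Proportional audit.) Assume (S1). For $\rho\ge1$, there is a game with at most $K_0+O(R\log\rho)$ periods in which twins of $t$ get $x$ for sure. Every other type has period-0 utility at most*
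$$v(x)-R\min\{1,\rho\,s_\theta(x)\}.$$
*Here $K_0$ depends only on $|X|$, $\ell$ and $\bar\Lambda$.*

In the exact audit, each liar may be offered a *confession*. This is an outcome that she prefers to $x$, protected by an approximate audit of her true type. The truthful type fails the audit attached to every confession, so she keeps $x$. The liar would confess, and the designer reveals slowly whether she will be allowed to.

## 3 Implementation with several agents

### 3.1 Set Up

There are $I$ agents with private values. Each type space $\Theta_i$ satisfies (S), with common $X_0$, $\ell$ and $\beta$. A *rule* is a map $f:\prod_i\Theta_i\to X$.

A *$K$-period mechanism* runs as follows. In period 0 the agents send messages, and the designer answers at once with private signals. In each period $1,\dots,K$ she sends private signals, and the agents then send messages. Message sets are arbitrary. Signals are drawn from finite lotteries that depend on the history, and the last signal reveals the outcome. The designer has full commitment.

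Fix pure strategies for the agents other than $i$. Each period-0 message of agent $i$ then gives her a lottery over games, which is resolved within period 0. A profile of type-dependent strategies is an *ex post equilibrium* if the following holds for every $i$ and every type profile, given the strategies of the other agents' types:

- agent $i$ has a consistent plan in every subgame;
- her strategy induces consistent plans;
- it maximizes her expected period-0 utility over all messages and consistent plans.

The rule $f$ is *implementable* if some mechanism has an ex post equilibrium that yields $f(\theta)$ with probability one at every profile $\theta$.

In the mechanisms that we construct, all reports are made public in period 0. The equilibrium strategies are therefore optimal under any beliefs about the other agents' types.

### 3.2 Incentive Compatibility and Individual Rationality

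For type $\theta_i$, the report $t$ is a *profitable lie* at $\theta_{-i}$ if
$$v_{\theta_i}\big(f(t,\theta_{-i})\big)>v_{\theta_i}\big(f(\theta_i,\theta_{-i})\big).$$
We say that the lie *leads to* $f(t,\theta_{-i})$. In timeline A, a rule is implementable only if it has no profitable lies.

**Theorem 1.**

1. *If $f$ is implementable, then no profitable lie names a twin of the liar, and none leads to an outcome with which the liar is content.*
2. *Let $\gamma\in(0,1]$. Suppose that no profitable lie names a twin, and that every profitable lie leads to an outcome at which the liar's temptation is at least $\gamma$. Then $f$ is implementable in*
$$O\big(\ell^{-2}+\ell^{-1}\log(1/\gamma)\big)$$
*periods.*

*In particular, on finite type spaces the conditions in part 1 are necessary and sufficient.*

The bound does not depend on the number of agents, the number of types, or how close distinct types are. No continuity or monotonicity of $f$ is required.

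In equilibrium no agent receives news after period 0. So if refusing to participate yields $x_0$, individual rationality is just the complete-information condition $v_{\theta_i}(f(\theta))\ge v_{\theta_i}(x_0)$.

#### 3.2.1 Voting

**Corollary 1.** *Assume (S1), with finitely many types, each ranking $X$ strictly. A rule that depends only on rankings is implementable if and only if no voter can elect her favorite by lying when the truth would not elect it.*

Plurality with a fixed tie-breaking order satisfies this condition. If a voter's favorite wins when she votes for another candidate, it also wins when she votes for it. Plurality is therefore implementable on the full domain of rankings. For classical agents this is ruled out by the theorem of Gibbard (1973) and Satterthwaite (1975).

The Borda rule with a fixed tie-breaking order fails the condition. Take two voters with rankings $a\succ b\succ c$ and $b\succ a\succ c$. Whoever loses the tie between $a$ and $b$ can elect her favorite by moving its rival to last place.

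#### 3.2.2 Auctions, public goods and trade

Let an outcome consist of an allocation from a finite set $\mathcal A$ and payments $\pi_i\in[-T,T]$. Agent $i$ has a good dimension and a money dimension. The utility $u^g:\mathcal A\to[-T,T]$ is arbitrary, except that it is zero at the default allocation, and $u^m=-\pi_i$. These utilities are stated before scaling. Suppose that all types satisfy condition 1 of (S) and that $\Lambda^j\le\bar\Lambda$.

**Corollary 2.**

1. *Every rule with payments at least $-T/2$ and no profitable lie that names a twin is implementable. The number of periods depends only on $|\mathcal A|$, $\ell$ and $\bar\Lambda$. If the parameters $\mu^j,\lambda^j$ are common knowledge, distinct types are never twins, so every rule with such payments is implementable.*
2. *Let $\kappa=1$, and let there be one good and one buyer, whose default is no trade. Her value and her period-0 willingness to pay lie in $[0,T]$. The seller knows neither her value, nor her parameters $\mu^j,\lambda^j$, nor whether she treats the good and money as two dimensions or as one. The seller can nevertheless sell to every type at exactly her period-0 willingness to pay.*

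With known news-utility parameters, part 1 removes private information from the standard applications. A seller of several goods can implement any complete-information allocation and prices within the payment bounds. A public good can be provided whenever total willingness to pay covers its cost. Two traders can trade whenever the buyer's willingness to pay exceeds the seller's willingness to accept, with voluntary participation and a balanced budget in equilibrium. This contrasts with Myerson and Satterthwaite (1983).

Zhang and Zhang (2026) ask whether full extraction is possible when bracketing is unknown. Part 2 gives a positive answer for news-utility buyers who decide on participation once. Their model also lets the buyer withdraw at later stages, and we do not cover that case.

### 3.3 Timeline Optimality

Under (S1), let $\rho(f)$ be the least number $\rho\ge1$ such that
$$s_{\theta_i}\big(f(\theta_i,\theta_{-i})\big)\le\rho\,s_{\theta_i}\big(f(t,\theta_{-i})\big)\qquad\text{for all }i,\ \theta_i,\ t,\ \theta_{-i}.$$
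Put $\rho(f)=\infty$ if there is no such number. Let $K(f)$ be the least number of periods in which $f$ is implementable.

**Theorem 2.** *Assume (S1), with arbitrary type spaces. A rule $f$ is implementable if and only if no profitable lie names a twin and $\rho(f)<\infty$. In that case*
$$\frac{\log\rho(f)}{\log(1+\bar\Lambda)}-1\ \le\ K(f)\ \le\ K_0+O\big(\ell^{-1}\log\rho(f)\big),$$
*where $K_0$ depends only on $|X|$, $\ell$ and $\bar\Lambda$.*

The bounds apply rule by rule. If $\lambda\mu$ is bounded and all types have loss aversion of the same order $\Lambda$, both coefficients on $\log\rho(f)$ are of order $1/\Lambda$. The lower bound also shows when classical theory is a good approximation. If $\bar\Lambda(K+1)$ is small, only rules with $\rho(f)$ close to 1 are implementable in $K$ periods.

Theorem 2 also shows that the margin $\gamma$ in Theorem 1 cannot simply be dropped. If a voter's second choice can be arbitrarily close in utility to her first, plurality can have $\rho(f)=\infty$. It is then not implementable, although no profitable lie elects a favorite.

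The constraints that come from contentment disappear if a small error is allowed.

**Theorem 3.**

1. *Suppose that $f$ depends only on the agents' twin classes. For every $\varepsilon\in(0,1]$ there is a mechanism with*
$$O\big(I^2\ell^{-2}+\ell^{-1}\log(1/\varepsilon)\big)$$
*periods and an ex post equilibrium that, at every profile $\theta$, yields $f(\theta)$ with probability at least $1-\varepsilon$. Each agent's expected cost is at most $2\varepsilon$.*
2. *Assume (S1). Suppose that at some profile an agent has shortfall $s>0$ under $f$, and can obtain a best outcome by lying. If an ex post equilibrium of a $K$-period mechanism yields $f(\theta)$ with probability at least $1-\varepsilon$ at every profile, then*
$$\varepsilon\ge\tfrac s2\,(1+\bar\Lambda)^{-K-1}.$$

For the Borda example above, the smallest achievable error is thus positive for every $K$ and decays exponentially in $K$.

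## 4 Conclusions

With news utility and control of the timeline, classical incentive compatibility gives way to a much weaker requirement. With one dimension of news, a rule need only be incentive compatible up to a finite factor in shortfalls, apart from the constraints between twins. The logarithm of that factor determines how long the mechanism must run.

Some questions remain within the model. We have not optimized the additive terms in our bounds, and our constants grow quickly with $|X_0|$. With several dimensions of news and infinitely many types, we do not characterize the rules whose profitable lies leave temptations that are positive but tend to zero. With several agents, our necessary conditions concern ex post equilibrium, and Bayesian implementation may permit more.

The audits require agents who are sophisticated, who attend to the designer's signals, and who can neither commit their later selves nor leave after period 0. Our results suggest that limits on these features, and on the time available, are what preserve information rents for agents with news utility.

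## Appendix A. Auxiliary Results

**Building games.** For a determinate game $G$ and a given type, write $F(G)$, $C(G)$ and $U(G)$ for the distribution, cost and worth of a consistent plan. Distributions at distance zero are interchangeable in every calculation, by (5).

The game $\sum_hp_hG_h$ draws $h$ and continues with $G_h$. It is determinate if all $G_h$ are. The cost of its first draw, $\sum_hp_h\|F(G_h)-F\|$, is at most 1. It is also at most $2\sum_hp_h\|F(G_h)-H\|$ for any lottery $H$. With two branches of probabilities $\eta$ and $1-\eta$, it is at most $2\eta$.

The game $\langle\mathcal M\rangle$ has a trivial draw followed by the menu $\mathcal M$. For a given type, say that $G$ *beats* $G'$ if
$$U(G)-U(G')>\kappa\|F(G)-F(G')\|.$$
By the triangle inequality, this relation is transitive, and it implies that (4) ranks $G$ strictly above $G'$ under every inherited belief. Suppose that all members of $\mathcal M$ are determinate and that, for each type, one member beats all the others. Then $\langle\mathcal M\rangle$ is determinate and each type chooses that member.

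For an outcome $x$, define
$$\overline D_x(G)=w(x)-U(G)+\kappa\|F(G)-x\|,\qquad \underline D_x(G)=w(x)-U(G)-\kappa\|F(G)-x\|.$$
We use the following facts.

- **(D1)** If $\overline D_x(G)<\underline D_x(G')$, then $G$ beats $G'$. In particular, $G$ beats $x$ if $\overline D_x(G)<0$, and $x$ beats $G$ if $\underline D_x(G)>0$.
- **(D2)** By (2), $\overline D_x(G)=C(G)+\sum_yF(G)(y)\,\overline D_x(y)$. So $\overline D_x(\sum_hp_hG_h)$ equals $\sum_hp_h\overline D_x(G_h)$ plus the cost of the first draw. The same holds for $\underline D_x$.
- **(D3)** By (5), $\overline D_x(G)$ and $\underline D_x(G)$ are both within $(R+1)\|F(G)-x\|$ of $C(G)$. Also $\overline D_x(G)\le\overline D_x(y)+\overline D_y(G)$.

Throughout the appendices, a game indexed by a type depends only on its twin class, and a menu indexed by types contains one game for each class.

**Lemma 1 (slow coin).** *Let $A,B$ be determinate, $\alpha\in[\frac14,\frac34]$ and $\sigma\ge1$. There is a determinate game $[A,B]_{\alpha,\sigma}$ that consists of $O(\sigma^2)$ periods without choices followed by $A$ or $B$. For every type,*
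$$F=\alpha F(A)+(1-\alpha)F(B),\qquad C=\alpha C(A)+(1-\alpha)C(B)+\sigma\|F(A)-F(B)\|.$$

*Proof.* Let $m=\lceil8\sigma\rceil$. Run a simple symmetric random walk $S_k$ from 0 for $m^2$ periods, stopping it at $\pm m$. Put $\alpha_k=\alpha+dS_k$, where $0\le d\le1/(4m)$. In one more period, select $A$ with probability $\alpha_{m^2}$ and $B$ otherwise. By (3), the added cost is $\|F(A)-F(B)\|$ times
$$d\,\mathbb E[n]+\mathbb E\big[2\alpha_{m^2}(1-\alpha_{m^2})\big],$$
where $n$ is the number of steps taken.

Let $q$ be the probability that the walk reaches $\pm m$. Then $\mathbb E[n]=\mathbb E[S_{m^2}^2]\ge qm^2$, and also $\mathbb E[n]\ge(1-q)m^2$. So $\mathbb E[n]\ge m^2/2$. The displayed expression is continuous in $d$. It is at most $1/2$ at $d=0$, and at least $m/8\ge\sigma$ at $d=1/(4m)$. Hence some $d$ makes it equal to $\sigma$. ∎

A *probe* is an ordered pair $(A,B)$ of games without choices. For type $\theta$, put $d_\theta=\|F(A)-F(B)\|_\theta$. If $d_\theta>0$, put $r_\theta=(U_\theta(A)-U_\theta(B))/d_\theta$.

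**Lemma 2.** *There is a set $\mathcal P$ of $O(1)$ probes, whose games have $O(1)$ periods and cost at most 2, with the following property. Whenever $\theta\not\sim t$, some probe has $d_\theta\ge\beta/2$ and satisfies either $d_t=0$ or $r_\theta>r_t$.*

*Proof.* On differences of lotteries over $X_0$, each type's distance is a linear combination of the functions $\nu\mapsto|\nu(S)|$ with $S\subseteq X_0$. These functions span a space of dimension at most $2^{|X_0|}$. So there are at most that many points $\nu_l$ such that an element of the space that vanishes at all $\nu_l$ is zero. By homogeneity we may scale them so that $p\pm\nu_l$ are lotteries, where $p$ is uniform on $X_0$.

For $\sigma\in\{1,2\}$, let $P_{l,\sigma}=[p+\nu_l,\,p-\nu_l]_{1/2,\sigma}$, where each lottery is regarded as a one-period game. This game has distribution $p$ and cost at most 3. Let $\mathcal P$ consist of all pairs
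$$(a,b)\qquad\text{and}\qquad\big(\tfrac12a+\tfrac12P_{l,\sigma},\ \tfrac12b+\tfrac12P_{l,\sigma'}\big),$$
with $a,b\in X_0$ and $\sigma,\sigma'\in\{1,2\}$. These games have cost at most 2.

Suppose the property fails for $\theta$ and $t$. Reversing a probe changes the sign of $r$, and $\mathcal P$ is closed under reversal. So every probe with $d_\theta\ge\beta/2$ has $d_t>0$ and $r_\theta=r_t$.

Choose $a,b\in X_0$ with $\|a-b\|_\theta\ge\beta$, and put $c=\|a-b\|_t/\|a-b\|_\theta>0$. Probes of the second kind have $d=\frac12\|a-b\|$. Lowering $\sigma$ from 2 to 1 in such a probe raises $r$ by $2\|\nu_l\|/\|a-b\|$. Hence $\|\nu_l\|_t=c\|\nu_l\|_\theta$ for all $l$, and so $\|\cdot\|_t=c\|\cdot\|_\theta$ over $X_0$.

Probes of the first kind now give $w_t(y-z)=c\,w_\theta(y-z)$ for all $y,z\in X_0$ with $\|y-z\|_\theta\ge\beta/2$. This applies to $(a,b)$, and each $y\in X_0$ is at least that far from $a$ or from $b$. So $w_t-cw_\theta$ is constant on $X_0$. By (S), $\theta\sim t$, a contradiction. ∎

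Put $\bar r=5R/\beta$ and $L=2\bar r+7$. Then $10R+7\le L=O(R)$. Every probe has $|U(A)-U(B)|\le R+2\le2R$, so $d_\theta\ge\beta/2$ implies $|r_\theta|<\bar r$.

**Lemma 3 (test).** *For every type $t$ and every $M\ge R$, there is a determinate game $T(t,M)$ with $O(M^2)$ periods. Its cost is at most $L$ for twins of $t$ and at least $M$ for all other types.*

*Proof.* Fix a probe $(A,B)$ and a threshold $r^*\in[-\bar r,\bar r]$. For $\alpha$ in the set $\mathcal I=\{\frac14\}\cup(\frac12,\frac34]$, define
$$O_\alpha=[A,B]_{\alpha,\sigma(\alpha)},\qquad \sigma(\alpha)=\bar r+2+(r^*-\kappa)\alpha+(\alpha-\tfrac12)_+^2 .$$
Note that $1\le\sigma(\alpha)\le2\bar r+3$. For nonempty $\mathcal J\subseteq\mathcal I$, let $Q(\mathcal J)$ be the game whose first draw leads to the menu $\{B\}$ with probability $3/4$, and to the menu $\{O_\alpha:\alpha\in\mathcal J\}$ with probability $1/4$.

Suppose the agent plans to choose $\alpha_0$. Her inherited belief then puts weight $\alpha_0/4<1/4$ on $F(A)$ and the rest on $F(B)$. Its distance from $F(O_\alpha)$ is $(\alpha-\alpha_0/4)d_\theta$. So, up to a term that does not depend on $\alpha$, her objective (4) is
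$$\alpha\big(U(A)-U(B)\big)-d_\theta\big[r^*\alpha+(\alpha-\tfrac12)_+^2\big].$$
Her choice therefore does not depend on $\alpha_0$. On $\mathcal I$ there are three cases.

- If $d_\theta>0$ and $r_\theta\le r^*$, the unique maximizer is $\frac14$.
- If $d_\theta>0$ and $r_\theta>r^*$, the unique maximizer is $\min\{\frac12+\frac{r_\theta-r^*}2,\frac34\}$, which exceeds $\frac12$.
- If $d_\theta=0$, a maximum is attained at $\frac14$ or $\frac34$, and all options have distributions at distance zero.

Thus $Q(\mathcal I)$ is determinate. So is $Q(\mathcal J)$ when $\mathcal J$ is a singleton, and in that case we take $r^*=0$. Let $Q^0=Q(\{\frac14\})$, and define
$$Q^t=\begin{cases}Q(\{\frac34\})&\text{if }d_t=0,\\ Q(\mathcal I)\text{ with }r^*=\max\{r_t,-\bar r\}&\text{if }d_t>0\text{ and }r_t\le\bar r,\\ Q^0&\text{if }d_t>0\text{ and }r_t>\bar r.\end{cases}$$
For twins of $t$, the distributions of $Q^t$ and $Q^0$ are at distance zero in every case.

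If $\theta\not\sim t$, take the probe given by Lemma 2. Since $|r_\theta|<\bar r$, either $d_t=0$, or the second case applies and $r_\theta>r^*$. Either way $\theta$ takes some $\alpha>\frac12$ in $Q^t$. Hence
$$\|F(Q^t)-F(Q^0)\|_\theta\ge\tfrac14\cdot\tfrac14\,d_\theta\ge\beta/32 .$$

Let $T(t,M)$ draw a probe uniformly from $\mathcal P$ and then play $[Q^t,Q^0]_{1/2,\sigma}$, with $\sigma=32|\mathcal P|M/\beta$. A type $\theta\not\sim t$ has cost at least $M$ from the separating probe alone. For a twin of $t$ this coin is free. She pays at most 1 for the draw of the probe, at most 1 for the first draw of $Q$, and at most $2\bar r+5$ afterwards. Her total is at most $L$. ∎

**Lemma 4.** *Let $L\le m\le M$. For each type $\theta$ there are determinate games $H_\theta^+$ and $H_\theta^-$ with $O(M^2)$ periods such that:*

- *for twins of $\theta$, both have worth exactly $-m$, and their distributions are at distance at least $1/8$;*
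- *for all other types, both have worth less than $-2M$.*

*Proof.* Choose outcomes $a,b$ with $\|a-b\|_\theta\ge1/2$, and put
$$H_\theta^\pm=\tfrac12\,[a,b]_{\frac12\pm\frac14,\ \sigma^\pm}+\tfrac12\,T(\theta,4M+4R).$$
For $\theta$, the two distributions differ by $\frac14(a-b)$. At $\sigma^\pm=1$ her cost is at most $1+L/2\le L$, so her worth lies in $[-L,R]$. Raising $\sigma^\pm$ lowers her worth linearly, with slope at least $1/4$, and leaves the distribution unchanged. So some $\sigma^\pm\le1+4(M+R)$ gives worth $-m$. Any other type has worth at most $R-(2M+2R)<-2M$. ∎

**Lemma 5 (amplification).** *Fix an outcome $x$. Suppose we are given numbers $\eta_\theta\in[0,1]$, constant on twin classes, and determinate games $G_t$, $t\in\Theta$, with at most $k_0$ periods. Assume:*

*(a) If $\eta_\theta=0$, then $\theta$ gets $x$ for sure in every $G_t$.*

*(b) If $\eta_\theta>0$, then for type $\theta$,*
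$$|w(x)-U(G_\theta)|\le L\eta_\theta,\qquad\|F(G_\theta)-x\|\le\eta_\theta,\qquad \underline D_x(G_t)>3L\eta_\theta\ \text{ for all }t\not\sim\theta.$$

*Then for every $\rho\ge1$ and $M\ge R$ there are determinate games $G_t^*$, with at most $k_0+O(M^2+R\log\rho)$ periods, with the following properties. Twins of $t$, and types with $\eta_\theta=0$, reach $G_t$ for sure and at no added cost. Every other type $\theta$ has*
$$C\ge M\eta\quad\text{and}\quad\|F-x\|\le2\eta\qquad\text{for some }\eta\ge\min\{1,\rho\eta_\theta\}.$$

*Proof.* Take $H^\pm_\theta$ from Lemma 4, with both $m$ and $M$ there equal to $L$. For type $\theta$ define
$$e_\theta=w(x)-U(G_\theta),\qquad L_\theta=L+w(x),\qquad \Psi_\theta(\eta)=(1-\eta)e_\theta+\eta(L_\theta+4).$$
Since $|e_\theta|\le L$, the affine function $\Psi_\theta$ has slope between 4 and $3L$. Also $\Psi_\theta(\eta_\theta)\le3L\eta_\theta$. Put $q=1+1/(3L)$ and $\eta_\theta^k=\min\{1,q^k\eta_\theta\}$.

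Starting from $G_t^0=G_t$, we construct determinate games $G_t^k$ with two properties.

- (i) Twins of $t$, and types with $\eta_\theta=0$, reach $G_t$ for sure and at no added cost.
- (ii) Every other type $\theta$ has $\underline D_x(G_t^k)>\Psi_\theta(\eta_\theta^k)$.

Both hold for $k=0$. Suppose they hold for $k$. For each $\theta$ with $\eta_\theta>0$, write $\eta=\eta^k_\theta$ and define the *exits*
$$E_\theta^\pm=(1-\eta)\,G_\theta^k+\eta\,H_\theta^\pm .$$

*The value of one's own exit.* For type $\theta$, property (i) gives $\|F(E_\theta^\pm)-x\|\le2\eta$. The quantity $w(x)-U(E_\theta^\pm)$ equals $\Psi_\theta(\eta)-4\eta$ plus the cost of the first draw, which lies in $[0,2\eta]$. Therefore
$$\Psi_\theta(\eta)-6\eta\ \le\ \underline D_x(E_\theta^\pm)\ \le\ \overline D_x(E_\theta^\pm)\ \le\ \Psi_\theta(\eta).\tag{6}$$
Moreover, $\|F(E_\theta^+)-F(E_\theta^-)\|\ge\eta/8$.

*The value of another type's exit.* Let $\theta'\not\sim\theta$. For type $\theta'$,
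$$\underline D_x(H_\theta^\pm)>w(x)+2L-1\ge L_{\theta'}+4=\Psi_{\theta'}(1)\ge\Psi_{\theta'}(\eta^k_{\theta'}).$$
Also $\underline D_x(G_\theta^k)\ge\Psi_{\theta'}(\eta^k_{\theta'})$. This is (ii) if $\eta_{\theta'}>0$, and both sides vanish if $\eta_{\theta'}=0$. By (D2),
$$\underline D_x(E_\theta^\pm)>\Psi_{\theta'}(\eta^k_{\theta'})\qquad\text{for type }\theta'.\tag{7}$$

*Choices.* For each sign, let $J_t^\pm$ be the choice among $G_t^k$ and the exits $E_\theta^\pm$ with $\theta\not\sim t$ and $\eta_\theta>0$. A type $\theta'$ covered by (i) has
$$\overline D_x(G_t^k)\le e_{\theta'}+\eta_{\theta'}\le\Psi_{\theta'}(\eta^k_{\theta'}).$$
By (7) and (D1), $G_t^k$ beats every exit for her. For any other type, her own exit beats all other options, by (6), (7) and (ii). So $J_t^+$ and $J_t^-$ are determinate.

*The next game.* Let $G_t^{k+1}=[J_t^+,J_t^-]_{1/2,\,64}$. Types covered by (i) choose $G_t^k$ on both branches, so the coin is free for them and (i) persists. Any other type $\theta$ takes her own exit on both branches and pays at least $8\eta$ for the coin. By (6) and (D2),
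$$\underline D_x(G_t^{k+1})\ge\Psi_\theta(\eta)+2\eta>\Psi_\theta(\eta_\theta^{k+1}).$$
The last inequality holds because $\eta_\theta^{k+1}-\eta\le\eta/(3L)$ and $\Psi_\theta$ has slope at most $3L$. This proves (ii) for $k+1$.

The games $H_\theta^\pm$ have $O(R^2)$ periods, and each round adds $O(1)$ periods to the longest game used so far. Take $k=\lceil\log\rho/\log q\rceil$. Form $J_t^\pm$ from $G_t^k$, and let $G_t^*=[J_t^+,J_t^-]_{1/2,\,8M}$. This game has the stated length and properties, with $\eta=\eta_\theta^k$. ∎

**Lemma 6 (confessions).** *Fix $x$ and a union $S$ of twin classes. Suppose that each $\theta\in S$ has a determinate game $V_\theta$, with at most $k_0$ periods, that beats $x$ for twins of $\theta$ and is beaten by $x$ for all other types. Put $d_\theta=\|F(V_\theta)-x\|_\theta$.*

*Then for every $t$, $\rho\ge1$ and $M\ge R$ there is a determinate game with at most $k_0+O(M^2+R\log\rho)$ periods in which twins of $t$, and types outside $S$, get $x$ for sure. Every other type has $C\ge M\eta$ and $\|F-x\|\le2\eta$ for some $\eta\ge\min\{1,\rho d_\theta\}$.*

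*Proof.* Let $J_t$ be the choice among $x$ and the games $V_\theta$ with $\theta\in S$ and $\theta\not\sim t$. By transitivity, each such $\theta$ chooses $V_\theta$. All other types choose $x$.

Put $G_t=[J_t,x]_{1/2,\,4L}$. For a type who chooses $V_\theta$, we have $d_\theta>0$, and (D2) and (D3) give
$$\underline D_x(G_t)\ge\big(4L-\tfrac{R+1}2\big)d_\theta>3Ld_\theta .$$
Apply Lemma 5 with $\eta_\theta=d_\theta$ on $S$ and $\eta_\theta=0$ elsewhere. ∎

## Appendix B. Proofs for Section 2

**Proof of Proposition 1.** Part 1 holds because (3) and (4) involve only $w$ and $\|\cdot\|$.

*Part 2.* We use induction on the number of periods. The continuations of the plan yield $x$ for sure, so they are consistent. The inherited belief is $x$, and each continuation gives the value $w(x)$ in (4). By (2), any alternative gives
$$\sum_yF'(y)\big[w(y)-\kappa\|y-x\|\big]-C'\le w(x).$$

*Part 3.* Let $b$ be a best outcome and put $\chi=\Lambda/(2+\kappa\mu(1+\lambda))$. For any plan write $\Delta=\max w-U$. Its distribution satisfies
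$$\|F-b\|=\chi\,(\max w-w(F))\le\chi\Delta .$$

We use induction on $K$, the case $K=0$ being trivial. Take a consistent plan with continuations $(F_h,\Delta_h)$. By (3),
$$\Delta=\sum_hp_h\big(\Delta_h+\|F_h-F\|\big).$$
After event $h$, the plan with distribution $H$ selects some game. Let $(F_h',\Delta_h')$ describe a consistent plan of $\theta$ in that game, and put $\Delta'=\sum_hp_h\Delta_h'$. By induction,
$$\Delta'\le(1+\Lambda)^{K-1}(\max w-w(H)).$$
It remains to show that $\Delta\le(1+\Lambda)\Delta'$.

If $\kappa=0$, consistency gives $\Delta_h\le\Delta_h'$. The first draw costs at most $2\sum_hp_h\|F_h-b\|\le2\chi\sum_hp_h\Delta_h$. So $\Delta\le(1+2\chi)\Delta'=(1+\Lambda)\Delta'$.

If $\kappa=1$, consistency gives
$$\Delta_h+\|F_h-F\|\le\Delta_h'+\|F_h'-F\|\le(1+\chi)\Delta_h'+\chi\Delta .$$
Averaging over $h$ and rearranging,
$$\Delta\le\frac{1+\chi}{1-\chi}\,\Delta'=\frac{1+\lambda\mu}{1+\mu}\,\Delta'\le(1+\Lambda)\Delta'.\qquad∎$$

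**Proof of Proposition 2, part 1.** Put $\delta=\varepsilon/(2L)$ and $G_t=(1-\delta)x+\delta\,T(t,7L)$.

A twin of $t$ gets $x$ with probability at least $1-\delta$, at cost at most $\delta(L+2)\le\varepsilon$. She has $\|F-x\|\le\delta$ and $|w(x)-U|\le\delta(L+2+R)\le2L\delta$. Any other type has $\underline D_x(G_t)\ge\delta(7L-R-1)>6L\delta$, by (D2) and (D3).

So Lemma 5 applies with $\eta_\theta=2\delta$ for all types. Take $\rho=1/(2\delta)=L/\varepsilon$. Then all types other than the twins of $t$ have cost at least $M$. The bound on the length follows because $R\log L=O(R^2)$. For later use, we note that twins of $t$ have
$$\overline D_x(G_t^*)\le2L\delta+\delta\le2\varepsilon.\tag{8}$$
∎

**Proof of Proposition 2, part 2.** Let $S=\{\theta:\tau_\theta(x)\ge\gamma\}$. For $\theta\in S$, choose an outcome $y$ with $\overline D_x(y)<-3\gamma/4$. Let $V_\theta$ be the approximate audit of type $\theta$ at the outcome $y$, with error $\gamma/8$ and with cost at least $R+2$ for other types.

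For $\theta$, (D3) and (8) give $\overline D_x(V_\theta)<-\gamma/2$. So $V_\theta$ beats $x$. Also $w(F(V_\theta))-w(x)>\gamma/2$, which gives $d_\theta\ge\gamma/(2R)$ by (5). For a type that is not a twin of $\theta$, (D3) gives $\underline D_x(V_\theta)\ge1$, so $x$ beats $V_\theta$. Apply Lemma 6 with $\rho=2R/\gamma$. ∎

**Proof of Proposition 2, part 3.** Here the difficulty is that the shortfalls $s_\theta(x)$ may be arbitrarily small, while the length of the confessions must stay bounded. In this proof, *bounded* means bounded in terms of $|X|$, $\ell$ and $\bar\Lambda$.

Put $a=2/\bar\Lambda$, $\delta=\min\{1/4,\ a/(4L)\}$ and $M_1=L/\delta$. With one dimension,
$$|w(y)-w(x)|=\Big(\kappa+\frac{2+2\kappa\mu}{\Lambda}\Big)\|y-x\| .$$
So $\overline D_x(y)\le-a\|y-x\|$ if $u(y)\ge u(x)$, and $\underline D_x(y)\ge0$ if $u(y)\le u(x)$. Outcomes better than $x$ are within distance $s_\theta(x)$ of $x$. By (D2) and (D3), every determinate game therefore satisfies
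$$\underline D_x(G)\ge C(G)-(R+1)\,s_\theta(x).\tag{9}$$

*Step 1.* For each $g\in(0,1]$ we construct a determinate game $Z_g$ of bounded length such that:

- types with $s_\theta(x)\le g$ get $x$ for sure;
- types with $s_\theta(x)>g$ have cost at least $M_1s_\theta(x)$.

For $b\in X$, let $S_b$ be the set of types with $u(b)>u(x)$ and $\|b-x\|>g$. It is a union of twin classes. Let $Y_b$ be the choice among the games $H_\theta^+$ of Lemma 4, with $M=M_1$, where we take $m=L$ for $\theta\in S_b$ and $m=M_1$ for $\theta\notin S_b$. For each type, her own game beats the others. So $Y_b$ is determinate, with worth $-L$ on $S_b$ and $-M_1$ elsewhere.

Put $A_b=(1-\delta g)\,b+\delta g\,Y_b$. For a type in $S_b$, (D2) gives
$$\overline D_x(A_b)\le-\tfrac34ag+\delta g(R+L+1)+2\delta g\le-\tfrac34ag+2L\delta g<0 .$$
A type outside $S_b$ has $\underline D_x(b)\ge-(R+1)g$, and so
$$\underline D_x(A_b)\ge-(R+1)g+\delta g(M_1-1)>0 .$$
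Thus $\langle\{x,A_b\}\rangle$ is determinate, and exactly the types in $S_b$ choose $A_b$.

Let $Z_g$ draw $b$ uniformly from $X$ and then play $[\langle\{x,A_b\}\rangle,\,x]_{1/2,\ 2|X|M_1}$. A type with $s_\theta(x)\le g$ lies in no $S_b$, so she gets $x$. A type with $s_\theta(x)>g$ lies in $S_b$ when $b$ is one of her best outcomes. For that $b$, (2) gives $\|F(A_b)-x\|\ge s_\theta(x)/2$. Her cost is therefore at least $M_1s_\theta(x)$.

*Step 2.* Let $S=\{\theta:s_\theta(x)>0\}$. For $\theta\in S$, write $g=s_\theta(x)$ and let $b$ be a best outcome. Define
$$V_\theta=(1-\delta-\delta g)\,b+\delta\,Z_g+\delta g\,T(\theta,M_1).$$
This game has bounded length.

Consider a type $\theta'\not\sim\theta$, and write $s=s_{\theta'}(x)$. The third branch contributes at least $Lg$ to her cost. If $s>g$, the second contributes at least $Ls$. So her cost is at least $L\max\{g,s\}>(R+1)s$. By (9), $x$ beats $V_\theta$ for her.

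Type $\theta$ gets $x$ in $Z_g$, and $\|x-b\|=g$. So $\|F(V_\theta)-b\|\le2\delta g$, the first draw costs at most $4\delta g$, and $C(V_\theta)\le\delta g(L+4)$. By (D3),
$$\overline D_x(V_\theta)\le\overline D_x(b)+\overline D_b(V_\theta)\le-ag+\delta g(L+2R+6)<0 .$$
So $V_\theta$ beats $x$ for her, and $d_\theta\ge g-2\delta g\ge g/2$.

*Step 3.* Apply Lemma 6 with $2\rho$ in place of $\rho$ and with $M=3R$. Twins of $t$, and types with $s_\theta(x)=0$, get $x$ for sure. By (5), any other type has
$$v(F)-C\le v(x)+2R\eta-3R\eta\le v(x)-R\min\{1,\rho\,s_\theta(x)\}.\qquad∎$$

## Appendix C. Proofs for Section 3

**Proof of Theorem 1.** *Part 1.* Fix $\theta_{-i}$ and let $x=f(t,\theta_{-i})$. The equilibrium strategy of type $t$ induces plans that yield $x$ for sure, and hence at zero cost. Suppose that $\theta_i\sim t$, or that $\theta_i$ is content with $x$. By Proposition 1, these plans are consistent for $\theta_i$, so she can obtain $v_{\theta_i}(x)$. Her equilibrium utility is $v_{\theta_i}(f(\theta_i,\theta_{-i}))$. Hence the lie is not profitable.

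*Part 2.* In period 0 the agents report types $t_1,\dots,t_I$. The designer announces the reports and $x=f(t_1,\dots,t_I)$. Each agent $i$ then privately plays the exact audit for $x$ and $t_i$, with margin $\gamma$ and $M=R+1$. The audits run in parallel with independent draws, and trivial periods are added to equalize their lengths. If all audits end in $x$, the outcome is $x$. Otherwise it is the result of the lowest-numbered audit that does not. One last period announces the outcome.

Let each agent report truthfully and follow a consistent plan in her audit. Whatever agent $i$ reports, the other agents' audits then end in $x$ for sure. So she faces exactly her own audit, which is determinate.

The truth gives her $v_{\theta_i}(f(\theta))\ge0$. If she names a twin, or if her temptation at the resulting $x$ is below $\gamma$, she gets $x$ for sure. By hypothesis such a lie is not profitable. Any other lie gives her at most $R-M<0$.

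On finite type spaces there are finitely many profitable lies. So if each leaves a positive temptation, a suitable $\gamma$ exists. ∎

**Proof of Corollary 1.** Twins have the same ranking, so no lie that names a twin changes the outcome. A voter is content only with her favorite. Apply Theorem 1. ∎

**Proof of Corollary 2.** Let $X_0$ consist of all allocations, each combined with the payment vectors $(T,\dots,T)$ and $(-T,\dots,-T)$. The largest distance is attained in $X_0$, so $\beta=1$.

For a type with two dimensions, each of $w$ and $\|\cdot\|$ is the sum of an allocation term and a money term. The allocation term is determined by lotteries in $X_0$ with fixed payments. The money term is determined by one coefficient, which is identified by varying the payment alone. So (S) holds.

*Part 1.* Before scaling, all distances are at most $2\bar\Lambda T$. At any outcome of the rule, lowering $\pi_i$ by $T/2$ is feasible and gives a temptation of at least $T/2$. After scaling, all temptations at such outcomes are therefore at least $1/(4\bar\Lambda)$, and Theorem 1 applies.

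If the parameters are known, twins have the same scale, because their money terms agree. They then have the same $u^g$, so they are the same type.

*Part 2.* Write outcomes as $(q,\pi)$ with $q\in\{0,1\}$. A type with one dimension and value $z$ has utility $zq-\pi$. Among such types, $X_0$ determines $w$ and $\|\cdot\|$, and it contains the largest distance.

It remains to compare a type with one dimension and a type with two. Suppose their pairs $(w,\|\cdot\|)$ are proportional on $X_0$. Then their values are both zero or both positive. If both are zero, they care only about money and are twins. If both are positive, consider
$$\|(1,-T)-(0,T)\|\qquad\text{and}\qquad\|(1,T)-(0,-T)\| .$$
These are equal for the type with two dimensions. For the type with one dimension they are proportional to $2T+z$ and $2T-z$, a contradiction. So (S) holds, and the bound on temptations from part 1 is unchanged.

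When $\kappa=1$, we have $v=w-\|\cdot-x_0\|$ up to a constant. Twins therefore have the same willingness to pay, and Theorem 1 applies. ∎

**A bound for all equilibria.** Assume (S1), and take any ex post equilibrium of a $K$-period mechanism. Fix $i$ and $\theta_{-i}$, and let $F_t$ be the distribution of the outcome when agent $i$ has type $t$. We claim that, for all $\theta,t\in\Theta_i$,
$$s_\theta(F_\theta)\le(1+\bar\Lambda)^{K+1}\,s_\theta(F_t).\tag{10}$$

Let $\theta$ send the period-0 message of $t$ and then follow consistent plans. Consider one period-0 signal. Let $(F,C)$ describe her plan after it, and let $H$ be the distribution that the strategy of $t$ would produce there.

Up to a constant, $w=cu$ with $1\le c\le1+\lambda\mu$. Also $v$ is an increasing function of $u$, with slope between $1+\mu$ and $1+\lambda\mu$. By part 3 of Proposition 1,
$$\max v-\big(v(F)-C\big)\le\frac{1+\lambda\mu}{c}\,(\max w-U)\le(1+\lambda\mu)(1+\Lambda)^K\big(\max u-u(H)\big).$$
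Averaging over period-0 signals replaces $H$ by $F_t$.

Her equilibrium utility is at most $v(F_\theta)\le\max v-(1+\mu)(\max u-u(F_\theta))$, and it is at least the utility from this deviation. Since $(1+\lambda\mu)/(1+\mu)\le1+\Lambda$, inequality (10) follows.

**Proof of Theorem 2.** Suppose $f$ is implementable in $K$ periods. The condition on twins holds by Theorem 1. By (10), $\rho(f)\le(1+\bar\Lambda)^{K+1}$. This proves necessity and the lower bound.

Conversely, use the mechanism from the proof of Theorem 1, with proportional audits and $\rho=\rho(f)$. A lie that names a twin yields its outcome for sure and is not profitable. Consider any other lie by agent $i$, and let $x$ be the outcome that it leads to. Shortfalls are at most 1, so her utility from this lie is at most
$$v(x)-R\min\{1,\rho\,s_{\theta_i}(x)\}\le\max v-R\,s_{\theta_i}(f(\theta))\le v(f(\theta)).$$
The last inequality is (5). So truthful reporting is optimal. ∎

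**Proof of Theorem 3.** *Part 1.* In period 0 the agents report their types. The designer announces the reports and the outcome $x$ that $f$ assigns to them. She also draws one agent uniformly and announces her identity. That agent privately plays the approximate audit for $x$ and her report, with $M=I(R+3)$. The result of this audit is the outcome, and the other agents learn it in one final period.

Suppose the others are truthful and follow consistent plans. A truthful agent has cost at most $\varepsilon$ if she is audited. Otherwise she faces a single draw that gives $x$ with probability at least $1-\varepsilon$, at cost at most $2\varepsilon$. Her utility is therefore at least $-2$. Naming a twin changes neither $x$ nor any audit. Any other report gives her at most $R-M/I=-3$.

*Part 2.* Let $\theta$ be the agent's type and $t$ her lie. Then $s_\theta(F_\theta)\ge(1-\varepsilon)s$ and $s_\theta(F_t)\le\varepsilon$. By (10),
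$$(1-\varepsilon)s\le(1+\bar\Lambda)^{K+1}\varepsilon .$$
Since $s\le1$, the bound follows. ∎

## References

Abreu, D., and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Complete information. *Econometrica* 60, 993–1008.

Ahn, D. S., Mengxi Zhang, and Mu Zhang (2026). Mechanism design beyond expected utility: Dynamic (in)consistency and full surplus extraction. arXiv:2612.38125.

Balzer, B., A. Rosato, and J. von Wangenheim (2022). Dutch vs. first-price auctions with expectations-based loss-averse bidders. *Journal of Economic Theory* 205.

Chen, N., X. Deng, H. Zhang, and J. Zhang (2012). Incentive ratios of Fisher markets. *Proceedings of ICALP*, 464–475.

Duraj, J. (2018). Mechanism design with news utility. arXiv:1808.04020.

Duraj, J., and K. He (2024). Dynamic information preference and communication with diminishing sensitivity over news. *Theoretical Economics* 19, 1057–1086.

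Gershkov, A., B. Moldovanu, P. Strack, and M. Zhang (2022). Optimal auctions: Non-expected utility and constant risk aversion. *Review of Economic Studies* 89.

Gibbard, A. (1973). Manipulation of voting schemes: A general result. *Econometrica* 41, 587–601.

Heidhues, P., and B. Kőszegi (2014). Regular prices and sales. *Theoretical Economics* 9, 217–251.

Kőszegi, B., and M. Rabin (2009). Reference-dependent consumption plans. *American Economic Review* 99, 909–936.

Mertens, J.-F., and S. Zamir (1977). The maximal variation of a bounded martingale. *Israel Journal of Mathematics* 27, 252–276.

Moore, J., and R. Repullo (1988). Subgame perfect implementation. *Econometrica* 56, 1191–1220.

Myerson, R., and M. Satterthwaite (1983). Efficient mechanisms for bilateral trading. *Journal of Economic Theory* 29, 265–281.

Rivera Mora, E., and P. Strack (2025). Information without rents: Mechanism design without expected utility. Cowles Foundation Discussion Paper 2481.

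Satterthwaite, M. (1975). Strategy-proofness and Arrow's conditions. *Journal of Economic Theory* 10, 187–217.

Yu, P. C. (2017). Optimal retirement policies with time-inconsistent agents. Working paper.

Zhang, Mengxi, and Mu Zhang (2026). A note on robust full-surplus extraction with non-expected-utility buyers. arXiv:2612.32731.
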